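# Blow-up of compressible Navier–Stokes flows is always visible in the density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a blow-up criterion for the three-dimensional isentropic compressible Navier–Stokes equations that involves only the density and holds for all physical viscosities. Vacuum and no-slip boundaries are allowed. The criterion rests on a local theorem: at a singular point of the velocity, the density must approach zero, become unbounded, or oscillate by a fixed factor.

## 1. Introduction

Let $\Omega$ be $\mathbb R^3$ or a bounded smooth domain in $\mathbb R^3$, and write $\dot f=f_t+u\cdot\nabla f$. We consider
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u-\nabla P,\qquad u|_{\partial\Omega}=0,\tag{1}$$
where $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$. The data satisfy $0\le\rho_0\in L^1\cap H^1\cap W^{1,q}$ with $3<q\le6$, $u_0\in D^1_0\cap D^2$, and
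$$-\mu\Delta u_0-(\mu+\lambda)\nabla\operatorname{div}u_0+\nabla P(\rho_0)\in\sqrt{\rho_0}\,L^2 .$$
Here $D^{k,r}$ and $D^k=D^{k,2}$ are the homogeneous Sobolev spaces.

By Cho, Choe and Kim [3], there is a unique strong solution on a maximal interval $[0,T^*)$. On compact subintervals,
$$\rho\in C(H^1\cap W^{1,q}),\quad u\in C(D_0^1\cap D^2)\cap L^2D^{2,q},\quad u_t\in L^2D^1_0,\quad \sqrt\rho\,u_t\in L^\infty L^2 .$$
The energy inequality gives
$$\sup_{t<T^*}\int\rho|u|^2+\int_0^{T^*}\!\!\int|\nabla u|^2\le E_0.\tag{2}$$

We extend $u$ by zero outside $\Omega$ and denote its flow by $X(t,y)$. Put $Q_R(t,x)=(t-R^2,t]\times B_R(x)$ and $Q_R=Q_R(0,0)$. Conditions on functions other than $u$ are imposed only inside the fluid domain.

### Previous results

Suppose $T^*<\infty$. Huang and Xin [9] proved that $\int_0^{T^*}\|\nabla u\|_\infty dt=\infty$, assuming $\mu+\lambda=0$ in three dimensions. The best later results that I know of fall into two groups.

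*Criteria in terms of the density alone.* The density is unbounded if $\lambda<7\mu$ (Sun–Wang–Zhang [12], Huang–Li–Xin [8]). Wen and Zhu [15] extended this to $\lambda<29\mu/3$ in $\mathbb R^3$, with a Lebesgue norm in place of the supremum.

*Criteria for all viscosities.* Each of the following quantities must be infinite:

- $\|\nabla u+\nabla u^T\|_{L^1L^\infty}$ (Huang–Li–Xin [7]);
- $\|\rho\|_{L^\infty L^\infty}$ plus a Serrin norm of $\sqrt\rho\,u$ [8];
- $\|\operatorname{div}u\|_{L^1L^\infty}$, when there is no vacuum [8];
- $\|\operatorname{div}u\|_{L^2L^\infty}$ (Du–Wang [5]);
- $\|\rho\|_{L^\infty L^\beta}+\|\operatorname{div}u\|_{L^\infty L^3}$ for large $\beta$, on the torus (Choe–Yang [4]).

See also [16] for criteria involving the vorticity. The first group restricts $\lambda/\mu$, and the second requires a norm of the velocity. To my knowledge, no criterion in terms of the density alone was known for large $\lambda/\mu$.

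### New results

**Theorem 1 (local regularity).** For every $K\ge1$ there is $\varepsilon=\varepsilon(K,\lambda/\mu,\Omega)>0$ with the following property. Let $0<R^2\le t_0<T^*$, $x_0\in\overline\Omega$ and $m>0$. Suppose that in $Q_R(t_0,x_0)$
$$m\le\rho\le Km,\qquad \operatorname{div}u=\dot b,\qquad |b|\le\varepsilon,$$
for some $b\in W^{1,1}_{\rm loc}$. Then $|u(t_0,x_0)|$ is bounded by a constant depending only on $R,m,K,E_0,\Omega$ and the coefficients of (1).

Two natural choices of $b$ are $\text{const}-\log\rho$ and the integral of $\operatorname{div}u$ along particle paths. Now set
$$\alpha_*=1-\sqrt{\frac{\mu}{2\mu+\lambda}}<1 .$$

**Theorem 2 (blow-up criterion, vacuum allowed).** If $T^*<\infty$, then at least one of the following statements is false.

- **(A)** As $t\uparrow T^*$, at least one of $\rho(t,\cdot)$ and $\rho(t,X(t,\cdot))$ converges uniformly on $\Omega$.
- **(B)** There are $\Lambda\ge1$ and $\alpha\in(\alpha_*,1]$ such that, for all $x,y\in\Omega$ and all $t$ near $T^*$,
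$$\rho(t,y)\le\Lambda\big(\rho(t,x)+|x-y|^\alpha\big).$$

Condition (B) is automatic when $\rho$ is bounded above and away from zero.

**Corollary 3.** Let $T^*<\infty$. The following hold for all physical $\mu,\lambda$.

(a) There is $\varepsilon_0=\varepsilon_0(\lambda/\mu,\Omega)>0$ such that, if $u$ is unbounded in every neighbourhood of $(T^*,x_*)$, then
$$\limsup_{(t,x)\to(T^*,x_*)}\rho\ \ge\ (1+\varepsilon_0)\liminf_{(t,x)\to(T^*,x_*)}\rho .$$

(b) $\limsup_{t\uparrow T^*}\|\rho(t)\|_{C^{0,\alpha}}=\infty$ for every $\alpha\in(\alpha_*,1]$.

(c) If $\inf\rho_0>0$, then $\rho$ has no positive continuous extension to $[0,T^*]\times\overline\Omega$, and
$$\limsup_{t_1,t_2\uparrow T^*}\ \sup_y\Big|\int_{t_1}^{t_2}\operatorname{div}u(t,X(t,y))\,dt\Big|>0.\tag{3}$$

**Comparison.** In (3), the supremum and the absolute value are outside the time integral. It is therefore a stronger conclusion than $\int\|\operatorname{div}u\|_\infty dt=\infty$.

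Suppose that $\int_0^{T^*}\|\nabla u+\nabla u^T\|_\infty dt<\infty$ and $\rho_0\in C^{0,\alpha}$ with $\alpha>\alpha_*$. Then the flow is uniformly bi-Lipschitz, and $\rho(t,X)=\rho_0\exp(-\int_0^t\operatorname{div}u)$ gives (A) and (B). Thus Theorem 2 contains the criterion of [7] for such data. Our estimates use only $\mu+\lambda\ge0$. In the case $\mu+\lambda=0$ of [9] we have $\alpha_*=0$, so no extra regularity of $\rho_0$ is needed there.

Theorem 2 is new in the range of viscosities not covered by [8, 12, 15]. Theorem 1 appears to be new for all viscosities. We do not prove that an upper bound on $\rho$ alone prevents blow-up when $\lambda/\mu$ is large.

**Method.** The obstruction to an $L^4$ estimate for $u$ is the term $\iint|u|^2(\operatorname{div}u)^2$. It plays the role of the pressure term in the incompressible criteria of [1]. We show that it is a small fraction of $\iint|u|^2|\nabla u|^2$, up to a constant.

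We use an $\varepsilon$-regularity lemma in the style of [2], proved by Lin's compactness method [10] and Lions's argument for weak limits of products [11]. Working on cylinders that move with the fluid follows Vasseur and Yang [13]. The partition in Lemma 10 is borrowed from Weidl [14], and the $L^p$ estimate in Section 5 is Hoff's [6].

## 2. Three local lemmas

Put $d=\operatorname{div}u$, $\kappa=(\mu+\lambda)/\mu$ and $L=\Delta+\kappa\nabla\operatorname{div}$. Given $(t_0,x_0)$, a density $m$ and a length $\ell$, set $\tau=m\ell^2/\mu$ and
$$(\tilde\rho,\tilde u,\tilde P)(t,x)=\Big(\frac\rho m,\frac{\tau u}\ell,\frac{\tau P}\mu\Big)(t_0+\tau t,x_0+\ell x).\tag{4}$$
Dropping tildes, we have
$$\rho_t+\operatorname{div}(\rho u)=0,\qquad\rho\dot u=Lu-\nabla P\qquad\text{in }\Omega'=(\Omega-x_0)/\ell .$$
We call such a solution *normalized* in a cylinder if $1\le\rho\le K$ there. In Sections 2–4, $P$ is treated simply as a bounded function.

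The scaling $(\rho,ru,r^2P)(r^2t,rx)$ preserves this class and replaces $\ell$ by $r\ell$. In regions that do not meet the boundary we also allow Galilean changes of frame, and then regard $\Omega'$ as $\mathbb R^3$. Both operations preserve the relation $\dot b=d$.

In Sections 2–4, the constants $C,c$ depend only on $K,\kappa,\Omega$. We always take $\ell$ small. Then a ball of radius at most $1$ centred in $\overline{\Omega'}$ has a fixed fraction of its volume in $\Omega'$. The same holds for the complement of $\Omega'$. In this section $0\in\overline{\Omega'}$.

**Lemma 4 (compactness).** Let $(\rho_n,u_n,P_n)$ be normalized in $Q_1$, with domains $\Omega_n$ and $\ell_n\to0$. Suppose $u_n=U_n+\eta_nw_n$, where $0<\eta_n\to0$, the $U_n$ are constant vectors tending to $0$, and $U_n=0$ unless $B_1\subset\Omega_n$. Assume
$$\|w_n\|_{L^2L^4(Q_1)}\le C_0,\qquad \|P_n\|_{L^\infty(Q_1)}=o(\eta_n).$$
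Then, along a subsequence, $w_n\to w$ in $L^2H^1(Q_{1/2})$. Moreover $\operatorname{osc}_{Q_\theta}w\le CC_0\theta^{1/2}$ for $\theta\le1/2$.

*Proof.* Put $p_n=P_n/\eta_n$ and $\mathcal D(v)=|\nabla v|^2+\kappa(\operatorname{div}v)^2$. For a cutoff $\zeta$ vanishing near the parabolic boundary of $Q_1$,
$$\begin{aligned}\tfrac12\int\rho_n\zeta^2|w_n|^2(t)+\int_{-1}^t\!\int\zeta^2\mathcal D(w_n)=\int_{-1}^t\!\int\Big[&\tfrac12\rho_n|w_n|^2(\partial_t+u_n\cdot\nabla)\zeta^2+p_n\operatorname{div}(\zeta^2w_n)\\&-\big(\tfrac12\nabla|w_n|^2+\kappa w_n\operatorname{div}w_n\big)\cdot\nabla\zeta^2\Big].\end{aligned}\tag{5}$$
The cubic term is at most $C\eta_n\|\zeta w_n\|_{L^\infty L^2}\|w_n\|_{L^2L^4}^2$. By Young's inequality, $w_n$ is bounded in $L^\infty L^2\cap L^2H^1$ on $Q_{3/4}$, and hence in $L^{10/3}$.

Pass to a subsequence such that $w_n\rightharpoonup w$ and $\Omega_n$ converges locally to $\Omega_\infty$, which is $\mathbb R^3$ or a half-space. Then $w=0$ outside $\Omega_\infty$.

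On compact subsets of $B_{3/4}\cap\Omega_\infty$, the functions $\rho_n$ and $\rho_nw_n$ are bounded in $L^\infty L^2$, with time derivatives bounded in $L^\infty H^{-3}$. A subsequence of each therefore converges in $C([-9/16,0];H^{-1}_{\rm loc})$. Since $u_n\to0$, the limit $\rho_\infty\in[1,K]$ of $\rho_n$ is independent of time.

Pairing these strong limits with the weak $L^2H^1$ limit of $w_n$ gives, successively, $\rho_nw_n\to\rho_\infty w$ and $\rho_n|w_n|^2\to\rho_\infty|w|^2$ in distributions. Thus $\rho_n|w_n-w|^2\to0$ locally in $L^1$. By the $L^{10/3}$ bound, $w_n\to w$ in $L^2(Q_{3/4})$.

The limit solves $\rho_\infty(x)w_t=Lw$, with $w=0$ on $\partial\Omega_\infty$. Its time derivatives solve the same problem, as one sees by mollifying in time. Testing repeatedly with $\zeta^2\partial_t^jw$ and $\zeta^2\partial_t^{j+1}w$ bounds every $\partial_t^jw$ in $L^\infty H^1$ on smaller cylinders. The elliptic $H^2$ estimate for $L$ then bounds $w$ and $w_t$ in $L^\infty H^2$ on the fluid part of $Q_{5/8}$ by $CC_0$. So $w$ is $\frac12$-Hölder in $x$ and Lipschitz in $t$, which gives the oscillation bound.

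Finally, take $t=0$ in (5), with $\zeta=1$ on $Q_{1/2}$ and $\zeta$ supported in $Q_{5/8}$. The right side converges to that of the corresponding identity for $w$. For $\psi\in C_c^\infty(\Omega_\infty)$ we have
$$\rho_n|w_n|^2\ge2\rho_nw_n\cdot\psi-\rho_n|\psi|^2 .$$
Passing to the limit at time $0$ and then letting $\psi\to w(0)$ gives
$$\liminf\int\rho_n\zeta^2|w_n|^2(0)\ge\int\rho_\infty\zeta^2|w|^2(0).$$
Hence $\limsup\iint\zeta^2\mathcal D(w_n)\le\iint\zeta^2\mathcal D(w)$, and the gradients converge strongly. ∎

**Lemma 5 ($\varepsilon$-regularity).** There is $\sigma_0>0$ such that, if a solution is normalized in $Q_1$, $\ell\le\sigma_0$, and
$$\sigma:=\|u\|_{L^2L^4(Q_1)}+\|P\|_{L^\infty(Q_1)}\le\sigma_0,$$
then $|u(0,0)|\le C\sigma$.

*Proof.* Let $U(r)$ be the mean of $u$ over $Q_r$, and put $Y(r)=r^{-7/4}\|u-U(r)\|_{L^2L^4(Q_r)}$. We claim that there are $\theta\le1/4$ and $\sigma_1>0$ such that
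$$\ell\le\sigma_1,\quad|U(1)|+Y(1)\le\sigma_1,\quad\|P\|_\infty\le\sigma_1Y(1)\quad\Longrightarrow\quad Y(\theta)\le\tfrac12Y(1).$$

For a fixed $\theta$, suppose there are counterexamples with $\sigma_1=1/n$, and put $\eta_n=Y_n(1)$. If $B_{1/2}\subset\Omega_n$ along a subsequence, apply Lemma 4 on $Q_{1/2}$ with the constants $U_n(1)$. Otherwise $u_n$ vanishes on a fixed fraction of $B_1$. Then $|U_n(1)|\le C\eta_n$, and Lemma 4 applies with constant $0$. In both cases a subsequence satisfies $\limsup Y_n(\theta)/Y_n(1)\le C\theta^{1/2}$. This is a contradiction if $\theta$ was chosen small, and the claim follows.

If $\|P\|_\infty>\sigma_1Y(1)$, then trivially $Y(\theta)\le C\|P\|_\infty$. After rescaling we obtain
$$Y(\theta r)\le\tfrac12Y(r)+Cr\|P\|_\infty\qquad\text{whenever }r\big(|U(r)|+Y(r)\big)\le\sigma_1 .$$
Also $|U(\theta r)-U(r)|\le CY(r)$. For small $\sigma_0$, induction gives $Y(\theta^j)\le C2^{-j}\sigma$ and $|U(\theta^j)|\le C\sigma$. Let $j\to\infty$. ∎

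The next lemma is the only place where the smallness of $b$ is used.

**Lemma 6 (small divergence).** Given $\delta>0$, the following holds for all sufficiently small $\eta>0$. Suppose a solution is normalized in $Q_1$, $\ell\le\eta$, and in $Q_1$
$$|u|\le2\eta,\qquad|P|\le\eta^2,\qquad d=\dot b,\qquad|b|\le\eta^2 .$$
Then $\iint_{Q_{1/2}}d^2\le\delta\eta^2$.

*Proof.* Otherwise take counterexamples with $\eta_n\to0$ and apply Lemma 4 to $w_n=u_n/\eta_n$. In the fluid domain,
$$\operatorname{div}w_n=\partial_t(b_n/\eta_n)+\operatorname{div}(b_nw_n)-b_n\operatorname{div}w_n ,$$
and the right side tends to $0$ in distributions. Hence $\operatorname{div}w=0$. By strong convergence, $\operatorname{div}w_n\to0$ in $L^2(Q_{1/2})$, a contradiction. ∎

## 3. The divergence is small where the velocity is large

Fix $\delta\in(0,1)$. Let $\eta$ be as in Lemma 6, and also small in terms of $K,\kappa,\Omega$. In this section we consider a solution (4), defined for $-1\le t\le0$ and normalized in $Q_1$, such that
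$$\ell\le\eta,\qquad d=\dot b\ \text{ and }\ |P|,|b|\le\eta^2\ \text{ in }Q_1,\qquad\sup_t\int_{B_1}|u|^2+\iint_{Q_1}|\nabla u|^2\le E.\tag{6}$$
Constants $C_E$ may also depend on $E,\delta,\eta$. Constants $C$ do not. For $z=(t,x)$ put $\|z\|=\max(|t|,|x|)$, and let $D_R=\{t\le0,\ \|z\|<R\}$.

**Proposition 7.** There are $A=A(K,\kappa,\Omega)$, $k_0=C_E$ and $\beta_k=C_Ek^{-1/3}$ such that, for $k\ge k_0$ and $0<R\le1/2$, we have $\beta_k\le1/20$ and
$$\iint_{D_R\cap\{|u|>Ak\}}d^2\ \le\ C\delta\iint_{D_{R+2\beta_k}\cap\{|u|>k\}}|\nabla u|^2.\tag{7}$$

### 3.1. The local length scale

For $z=(t,x)$ with $-7/8\le t\le0$, define the tilted cylinders
$$\mathcal C_r(z)=\{(s,y):\ s\le0,\ |s-t|<r^2,\ |y-x-(s-t)u(z)|<r\}.$$
Let $r(z)$ be the largest $r\le1/8$ such that
$$|u-u(z)|\le\eta/r\quad\text{on }\mathcal C_r(z).$$
Since $u$ is bounded and continuous, $r(\cdot)$ is positive and upper semicontinuous. Put
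$$N(z)=|u(z)|+\eta/r(z).$$
If $\mathcal C_{r(z)}(z)$ contains a point outside the fluid domain, then $|u(z)|\le\eta/r(z)$.

**Lemma 8.** Let $z=(t,x)\in D_{3/4}$ with $x\in\Omega'$, and put $r=r(z)$.

(a) If $N(z)\ge k$, then $\|z'-z\|\le\beta_k:=C_Ek^{-1/3}$ for all $z'\in\mathcal C_{10r}(z)$.

(b) If $z'\in\mathcal C_{r/2}(z)$, then $r/4\le r(z')\le4r$ and $N(z')\ge N(z)/8$.

(c) Choose $k_0$ so that $\beta_{k_0}\le1/20$. If $N(z)\ge k_0$, then $\iint_{\mathcal C_{r/4}(z)}d^2\le\delta\eta^2r$.

*Proof.* (a) On $\{t\}\times B_r(x)$ we have $|u|\ge|u(z)|-\eta/r$. So (6) gives $N(z)\le C_Er^{-3/2}$. Hence
$$\|z'-z\|\le C\big(r+N(z)r^2\big)\le C_Er^{1/2}\le C_EN(z)^{-1/3}.$$

(b) Since $|u(z')-u(z)|\le\eta/r$, the triangle inequality gives $\mathcal C_{r/4}(z')\subset\mathcal C_r(z)$ and $z\in\mathcal C_r(z')$. On $\mathcal C_{r/4}(z')$ we have $|u-u(z')|\le2\eta/r$, so $r(z')\ge r/4$. If $r(z')\ge2r$, we may exchange $z$ and $z'$ to get $r\ge r(z')/4$. Finally, $N(z)\le|u(z')|+2\eta/r\le8N(z')$.

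(c) By (a), $\mathcal C_r(z)\subset Q_1$. Rescale so that $z=0$ and $r=1$, and let $t_f\ge0$ be the new final time. If $\mathcal C_1(0)$ lies in the fluid domain, pass to the frame in which $u(0)=0$. Otherwise $|u(0)|\le\eta$. In both cases $|u|\le2\eta$ on $\mathcal C_1(0)$. With $z^+=(\min(1/16,t_f),0)$,
$$\mathcal C_{1/4}(0)\subset Q_{3/8}(z^+)\subset Q_{3/4}(z^+)\subset\mathcal C_1(0).$$
Apply Lemma 6 on $Q_{3/4}(z^+)$ and scale back. ∎

### 3.2. A lower bound along particle paths

Fix $k\ge k_0$ and $R\le1/2$, and write $\beta=\beta_k$. Let $\pi$ be the projection of $\mathbb R^3$ onto $\overline{B_k}$, and put $w=u-\pi(u)$. Then $|\nabla w|\le|\nabla u|\mathbf 1_{\{|u|>k\}}$. Define
$$h=\mathbf 1_{Q_1}\Big[\mathcal M\big(|\nabla w|^{12/7}\mathbf 1_{D_{R+2\beta}}\big)\Big]^{7/12},$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator in $x$. The maximal theorem in $L^{7/6}$ gives
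$$\iint h^2\le C\iint_{D_{R+2\beta}\cap\{|u|>k\}}|\nabla u|^2.\tag{8}$$

Suppose $\{s\}\times B_\varrho(y)\subset D_{R+2\beta}$. The Sobolev–Poincaré inequality for $W^{1,12/7}\subset L^4$, summed over dyadic balls centred at $y$, gives
$$\varrho^{-3/4}\|w(s)-w(s,y)\|_{L^4(B_\varrho(y))}\le C\varrho\,h(s,y).$$
We always have $|\pi(\xi)-\pi(\xi')|\le2k$. If $|\xi|\ge4k$, we also have $|\pi(\xi)-\pi(\xi')|\le\frac23|\xi-\xi'|$. Therefore
$$\varrho^{-3/4}\|u(s)-u(s,y)\|_{L^4(B_\varrho(y))}\le C\varrho\,h(s,y)+Ck\,\mathbf 1_{\{|u(s,y)|<4k\}}.\tag{9}$$

**Lemma 9.** There is $\varepsilon_1=\varepsilon_1(K,\kappa,\Omega)\in(0,1)$ such that the following holds if $\eta\le\varepsilon_1$. Let
$$S'=\{z=(t,x)\in D_{R+\beta}:\ x\in\Omega',\ N(z)\ge k/\varepsilon_1\}.$$
For $z\in S'$, let $X(s)$ be the particle path through $z$, and put $r=r(z)$. Then
$$r^2\int_{|s-t|\le5r^2,\ s\le0}h(s,X(s))^2\,ds\ge\varepsilon_1^2\eta^2 .$$

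*Proof.* By Lemma 8(a), $\mathcal C_{10r}(z)\subset D_{R+2\beta}$ and $2r<1/8$. All sets used below lie in this cylinder.

Rescale so that $z=0$ and $r=1$, rescaling $k$ and $h$ accordingly. Let $t_f\ge0$ be the final time, $J=[-5,\min(5,t_f)]$ and $\sigma=\varepsilon_1\eta$. Then
$$k\le\varepsilon_1(|u(0)|+\eta),\qquad|P|\le\sigma.\tag{10}$$
Suppose, for a contradiction, that $H(s)=h(s,X(s))$ satisfies $\|H\|_{L^2(J)}<\sigma$. The constants in this proof do not depend on $\varepsilon_1$. Put
$$V(s)=u(s,X(s)),\qquad g(s)=\|u(s)-V(s)\|_{L^4(B_7(X(s)))}.$$
As long as $|X(s)-su(0)|\le2$, (9) gives
$$g\le CH+Ck\mathbf 1_{\{|V|<4k\}}.\tag{11}$$
Since $u=0$ outside $\Omega'$, we also have
$$|V(s)|\le Cg(s)\quad\text{if }\operatorname{dist}(X(s),\partial\Omega')\le2.\tag{12}$$

*Step 1: there is a constant vector $U$ with $|U-u(0)|\le\eta$ and*
$$\|u-U\|_{L^2L^4(\mathcal T_6)}\le C\sigma,\qquad\text{where }\mathcal T_\varrho=\{(s,y):s\in J,\ |y-sU|<\varrho\}.\tag{13}$$

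Suppose first that $B_1\not\subset\Omega'$. Then $|u(0)|\le\eta$, so $k\le2\sigma$. Consider the maximal subinterval of $J$ containing $0$ on which $|X|\le1$. There, (11) and (12) give $|V|+g\le C(H+\sigma)$, and hence $|X|\le C\sigma$. So this interval is all of $J$, and (13) holds with $U=0$.

Now suppose that $B_1\subset\Omega'$. Fix a nonzero $0\le\varphi\in C_c^\infty(B_{1/4})$ and set
$$\bar u(s)=\frac{\int\rho u\,\varphi(y-X(s))\,dy}{\int\rho\,\varphi(y-X(s))\,dy},\qquad U=\bar u(0).$$
Then $|U-u(0)|\le\eta$. Let $J'\subset J$ be the maximal interval containing $0$ on which
$$\operatorname{dist}(X(s),\partial\Omega')\ge\tfrac12,\qquad|X(s)-sU|\le1,\qquad|\bar u(s)-U|\le\eta .$$
On $J'$ we have $|\bar u-V|\le Cg$. The equations give
$$\Big(\int\rho\varphi\Big)\bar u'=\int\Big[\rho(u-\bar u)\big((u-V)\cdot\nabla\varphi\big)+(\Delta\varphi+\kappa\nabla^2\varphi)(u-V)+P\nabla\varphi\Big].$$
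Thus $|\bar u'|\le C(g^2+g+\sigma)$.

At times in $J'$ with $|V|<4k$, (10) and (11) yield
$$k\le\varepsilon_1(|\bar u|+3\eta)\le\varepsilon_1(CH+Ck+3\eta).$$
For small $\varepsilon_1$ this implies $k\le C(H+\sigma)$. So $g\le C(H+\sigma)$ throughout $J'$, and $\|g\|_{L^2(J')}\le C\sigma$.

It follows that $|\bar u-U|\le C\sigma$ on $J'$. Since $X'=V$, also $|X(s)-sU|\le C\sigma$. By (12), $\operatorname{dist}(X,\partial\Omega')\ge1-C\sigma$. For small $\varepsilon_1$, all three conditions defining $J'$ therefore hold strictly. Hence $J'=J$, and (13) follows.

*Step 2: either $\mathcal T_4$ lies in the fluid domain, or we may take $U=0$.* Suppose $(s_1,y_1)\in\mathcal T_4$ with $y_1\notin\Omega'$. For $s\in J$ with $|s-s_1|\le\min(1,|U|^{-1})$ we have $B_1(y_1)\subset B_6(sU)$. Since $u$ vanishes on a fixed fraction of $B_1(y_1)$, (13) gives $\min(|U|^2,|U|)\le C\sigma^2$. Thus $|U|\le C\sigma$. After replacing $U$ by $0$, the bound (13) still holds on the new $\mathcal T_4$, and $|U-u(0)|\le2\eta$.

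*Step 3: conclusion.* By Step 2 we may use the frame moving with velocity $U$. Apply Lemma 5 at each fluid point of $\mathcal T_3\cap\{s\ge-4\}$. We obtain $|u-U|\le C\sigma$ on this set; at its points outside the fluid, $u=U=0$. The set contains $\mathcal C_2(0)$. So, for small $\varepsilon_1$,
$$|u-u(0)|\le C\varepsilon_1\eta\le\eta/2\quad\text{on }\mathcal C_2(0).$$
This contradicts the maximality of $r(z)$. ∎

### 3.3. Summation

**Lemma 10.** Let $0\le f\in L^1(\mathbb R)$ have compact support. Let $\omega>0$ be measurable on a measurable set $F$, and suppose that
$$\omega(t)\int_{t-\omega(t)}^{t+\omega(t)}f\ge2\qquad(t\in F).$$
Then $\int_F\omega^{-2}\,dt\le27\int f$.

*Proof.* Starting from the left, cover the support of $f$ by consecutive intervals $I_j$ with $|I_j|\int_{I_j}f=1$. Finitely many suffice, because $|I_j|\ge1/\|f\|_1$.

Let $t\in F$ and $\omega=\omega(t)$. If $[t-\omega,t+\omega]$ contains some $I_j$, then $|I_j|\le2\omega$. Otherwise it overlaps at most two of them. One of these has $\int_{I_j}f\ge1/\omega$, so $|I_j|\le\omega$. In either case $|I_j|+\operatorname{dist}(t,I_j)\le3\omega$. Hence
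$$\int_F\omega^{-2}\le9\sum_j\int_{\mathbb R}\frac{dt}{(|I_j|+\operatorname{dist}(t,I_j))^2}=27\sum_j\frac1{|I_j|}=27\int f.\qquad∎$$

*Proof of Proposition 7.* On each particle path, apply Lemma 10 with $\omega=5r^2$ and $f=h^2/(\varepsilon_1\eta)^2$, taking for $F$ the times spent in $S'$. The hypothesis holds by Lemma 9. Now integrate over the particles. The flow transports the measure $\rho\,dx$, and $1\le\rho\le K$ in $Q_1$. This gives
$$\iint_{S'}\eta^2r(z)^{-4}\,dz\le C\iint h^2.\tag{14}$$

Let $A=8/\varepsilon_1$ and $S=D_R\cap\{|u|>Ak\}$. For $z\in S$, consider the fluid points $z'$ of $\mathcal C_{r(z)/32}(z)$. They have measure at least $c\,r(z)^5$. Indeed, if this cylinder leaves the fluid domain, then $|u(z)|\le\eta/r(z)$ and the cylinder contains $Q_{r(z)/64}(z)$.

By Lemma 8(a) and (b), every such $z'$ satisfies
$$z'\in S',\qquad r(z')\le4r(z),\qquad z\in\mathcal C_{r(z)/16}(z')\subset\mathcal C_{r(z')/4}(z').$$
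Fubini's theorem and Lemma 8(c) now give
$$\iint_Sd^2\le C\iint_{S'}r(z')^{-5}\Big(\iint_{\mathcal C_{r(z')/4}(z')}d^2\Big)dz'\le C\delta\iint_{S'}\eta^2r(z')^{-4}\,dz'.$$
Together with (14) and (8), this proves (7). ∎

## 4. Proof of Theorem 1

We first remain in the setting (6). Let $\chi=(\frac12-\|z\|)_+$. Multiply (7) by $12(\frac12-R)^{11}$ and integrate over $0<R<\frac12$:
$$\iint_{\{|u|>Ak\}}\chi^{12}d^2\le C\delta\iint_{Q_1\cap\{|u|>k\}}(\chi^{12}+\beta_k^{12})|\nabla u|^2 .$$
Next integrate against $k\,dk$ over $k\ge k_0$. Since $k\beta_k^{12}=C_Ek^{-3}$ is integrable, (6) gives
$$\iint\chi^{12}|u|^2d^2\le C\delta\iint\chi^{12}|u|^2|\nabla u|^2+C_E.\tag{15}$$

Write the momentum equation as $\rho\dot u=\Delta u+\nabla(\kappa d-P)$ and test it with $\chi^{12}|u|^2u$. Young's inequality gives
$$\frac14\frac d{dt}\int\rho\chi^{12}|u|^4+\frac12\int\chi^{12}|u|^2|\nabla u|^2\le C\int\chi^{12}|u|^2(d^2+1)+C\int\big(\chi^{10}|u|^4+\chi^{11}|u|^5\big).\tag{16}$$
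Put $v=\chi^3|u|$. By Hölder's inequality,
$$\int\chi^{10}|u|^4\le\|v\|_{12}^{12/5}\|u\|_{L^2(B_1)}^{8/5},\qquad\int\chi^{11}|u|^5\le\|v\|_{12}^{18/5}\|u\|_{L^2(B_1)}^{7/5}.$$
Sobolev's inequality for $v^2$ gives
$$\|v\|_{12}^4\le C\int\chi^{12}|u|^2|\nabla u|^2+C\int\chi^{10}|u|^4 .$$
Both $12/5$ and $18/5$ are less than $4$. So the last term of (16) is at most $\frac14\int\chi^{12}|u|^2|\nabla u|^2+C_E$.

Integrate (16) in time and use (15):
$$\sup_t\int\chi^{12}|u|^4+\iint\chi^{12}|u|^2|\nabla u|^2\le C_*\delta\iint\chi^{12}|u|^2|\nabla u|^2+C_E .$$
Here $C_*\ge1$ depends only on $K,\kappa,\Omega$. Fix $\delta=1/(2C_*)$, which also fixes $\eta$. The integrals are finite, since the solution is strong up to time $0$. Hence
$$\|u\|_{L^\infty L^4(Q_{1/4})}\le C_E .$$
After rescaling by a factor $\theta\le1/4$, the quantity $\sigma$ in Lemma 5 is at most $C_E\theta^{1/4}$. Choosing $\theta$ small gives $|u(0,0)|\le C_E$.

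To deduce Theorem 1, take $\varepsilon=\eta^2$. In (4) choose $\ell$ so small that
$$\ell\le\min(R,\eta),\qquad\tau\le R^2,\qquad\tau a(Km)^\gamma/\mu\le\eta^2 .$$
Then (6) holds, and by (2) the constant $E$ depends only on the quantities listed in the theorem. ∎

## 5. Proofs of Theorem 2 and Corollary 3

We return to the original variables. Constants may now depend on the solution, but not on the point $(t,x)$. We need the following known criterion.

**Lemma 11.** If $T^*<\infty$ and $\rho$ is bounded, then $\sqrt\rho\,u\notin L^2(0,T^*;L^\infty)$.

*Proof.* For $\Omega=\mathbb R^3$ this is [8, Theorem 1.1].

For bounded $\Omega$ we use [12, Sections 3–5]. It is shown there that the solution extends past $T^*$ if $\rho$ is bounded and $\sup_t\int\rho|u|^r<\infty$ for some $r\in(3,6)$. The hypothesis $\lambda<7\mu$ of that paper is used only in its Lemma 3.1, to obtain the latter bound.

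As in [12], let $v$ solve $\mu Lv=\nabla P$ with $v|_{\partial\Omega}=0$, and put $w=u-v$. Elliptic estimates and $P_t=-\operatorname{div}(Pu)-(\gamma-1)Pd$ give
$$\|\nabla v\|_2\le C,\qquad\|\sqrt\rho\,v_t\|_2\le C(1+\|\nabla u\|_2).$$
Testing $\rho w_t-\mu Lw=-\rho u\cdot\nabla u-\rho v_t$ with $w_t$ yields
$$\frac d{dt}\int\mathcal D(w)\le C\big(1+\|\sqrt\rho\,u\|_\infty^2\big)\Big(1+\int\mathcal D(w)\Big).$$
If $\sqrt\rho\,u\in L^2L^\infty$, Gronwall's inequality gives $\nabla u\in L^\infty L^2$. Then $\sup_t\int\rho|u|^4<\infty$, and the solution extends, a contradiction. ∎

*Proof of Theorem 2.* Assume $T^*<\infty$, (A) and (B). After shifting time, (B) holds on $[0,T^*)$. By (A), $\rho\le M$ for some $M$. We show that $\sqrt\rho\,u\in L^2L^\infty$, contradicting Lemma 11.

*Step 1: a gain of integrability.* Choose $p>2$ with $\alpha_*<2/p<\alpha$. The first inequality is equivalent to $\kappa(p-2)^2<4(p-1)$.

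Test the momentum equation with $|u|^{p-2}u$. The viscous terms produce $\mu|u|^{p-2}$ times a quantity bounded below by
$$\begin{aligned}&|\nabla u|^2+(p-2)|\nabla|u||^2+\kappa d^2-\kappa(p-2)|d|\,|\nabla|u||\\&\qquad\ge|\nabla u|^2+\Big(p-2-\frac{\kappa(p-2)^2}4\Big)|\nabla|u||^2\ \ge\ c|\nabla u|^2 .\end{aligned}$$
Put $Z(t)=\|u(t)\|_{3p}$. By Sobolev's inequality, $Z^p\le C\int|u|^{p-2}|\nabla u|^2$. Since $P$ is bounded in $L^1\cap L^\infty$,
$$\frac d{dt}\int\rho|u|^p+cZ^p\le C\int P^2|u|^{p-2}\le C\|P\|_{3p/(p+1)}^2Z^{p-2}\le CZ^{p-2}.$$
Therefore
$$\sup_{t<T^*}\int\rho|u|^p+\int_0^{T^*}Z^p\,dt\le C.\tag{17}$$

*Step 2: the density is locally comparable to a constant.* Fix $(t,x)$ with $t\ge T^*/2$ and $m=\rho(t,x)>0$. Define $\ell$ by $(2\ell)^\alpha=m/(8\Lambda^2)$. Let $\bar\rho(s)$ be the average of $\rho(s)$ over $\Omega$ against a standard cutoff supported in $B_\ell(x)$.

By (B), $m/(2\Lambda)\le\bar\rho(t)\le2\Lambda m$. As long as $|\bar\rho(s)-\bar\rho(t)|\le m/(4\Lambda)$, (B) also gives
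$$\frac m{8\Lambda^2}\le\rho(s,y)\le4\Lambda^2m\qquad\text{for }y\in B_\ell(x)\cap\Omega.\tag{18}$$
At such times, the continuity equation and (17) give
$$|\bar\rho'|\le C\ell^{-4}\int_{B_\ell(x)}\rho|u|\le C\ell^{-4}(m\ell^3)^{1-1/p}.$$
By continuity, (18) holds for $t-\tau_m\le s\le t$, where $\tau_m=c\,m^{1/p}\ell^{1+3/p}\le T^*/2$. Moreover
$$\frac{m\ell^2}{\tau_m}=C\ell^{\,\alpha(1-1/p)+1-3/p}\longrightarrow0\quad\text{as }m\to0,$$
because $\alpha>2/p$ makes the exponent larger than $(p-2)(p+1)/p^2$.

*Step 3: points of low density.* Let $m\le m_0$, with $m_0$ small. Apply (4) at $(t,x)$ with density $m/(8\Lambda^2)$ and length $\ell$. The time scale $\tau$ is a constant multiple of $m\ell^2$, so $\tau\le\tau_m$. By Step 2, the rescaled solution is normalized in $Q_1$ with $K=32\Lambda^4$. Hölder's inequality gives
$$\|\tilde u\|_{L^2L^4(Q_1)}^2\le C\Big(\frac\tau\ell\Big)^2\ell^{-2/p}\,\frac1\tau\int_{t-\tau}^tZ^2\le C\ell^{\,\alpha-2/p},\qquad\|\tilde P\|_\infty\le C\tau .$$
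So Lemma 5 applies when $m_0$ is small. In the original variables it gives
$$|u(t,x)|^2\le C\ell^{-2/p}\,\frac1\tau\int_{t-\tau}^tZ^2+C\ell^2 .$$
Since $m\ell^{-2/p}\le C$, we conclude that
$$\rho|u|^2(t,x)\le C\big(1+\mathcal M_t(Z^2)(t)\big)\qquad\text{whenever }\rho(t,x)\le m_0,\ t\ge T^*/2.\tag{19}$$
Here $\mathcal M_t$ is the maximal operator in time, and the case $\rho(t,x)=0$ is trivial. The right side is integrable on $(0,T^*)$, because $Z^2\in L^{p/2}$ and $p/2>1$.

*Step 4: the remaining points.* By Step 2 there are $R_0,m_1>0$ such that $m_1\le\rho\le M$ in $Q_{R_0}(t,x)$ whenever $\rho(t,x)\ge m_0$ and $t\ge T^*/2$. Let $\varepsilon$ be given by Theorem 1 for $K=M/m_1$.

If $\rho(t,\cdot)$ converges uniformly, then $\rho$ is uniformly continuous in space and time. For a fixed small $R\le R_0$, the function $b=\log(\rho(t,x)/\rho)$ satisfies $\dot b=d$ and $|b|\le\varepsilon$ in $Q_R(t,x)$.

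If instead $\rho(t,X(t,\cdot))$ converges uniformly, define
$$b(s,X(s,y))=\log\frac{\rho(t_1,X(t_1,y))}{\rho(s,X(s,y))}$$
where the density is positive. Again $\dot b=d$. For $t_1$ close to $T^*$, we have $|b|\le\varepsilon$ wherever $s\ge t_1$ and $\rho\ge m_1$. Take $R\le R_0$ with $2R^2\le T^*-t_1$.

In both cases, Theorem 1 bounds $u$ uniformly on $\{\rho\ge m_0\}$ for $t$ near $T^*$. Together with (19), this gives $\sqrt\rho\,u\in L^2(0,T^*;L^\infty)$. ∎

*Proof of Corollary 3.* (a) Let $\varepsilon_0=\min(1,\varepsilon(2,\lambda/\mu,\Omega))$. If the inequality fails, there is $m>0$ such that $m\le\rho\le(1+\varepsilon_0)m$ near $(T^*,x_*)$. Theorem 1, with $b=\log(m/\rho)$ and a fixed small $R$, then bounds $u$ near that point.

(b) A uniform $C^{0,\alpha}$ bound implies (B). For any small $\ell$, the averages of Step 2 satisfy $|\rho(t,x)-\bar\rho(t)|\le C\ell^\alpha$. By (2) they also satisfy $|\bar\rho'|\le C\ell^{-5/2}$. So $\rho$ is uniformly continuous in time, uniformly in $x$, and (A) holds. This contradicts Theorem 2.

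(c) Here $\Omega$ is bounded, since $\rho_0\in L^1$. A positive continuous extension of $\rho$ would give (A) and (B). If (3) fails, then $\log\rho(t,X(t,\cdot))$ converges uniformly to a bounded function, which again gives (A) and (B). ∎
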